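\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The Euler--Poisson system in $2D$]{The Euler--Poisson system in $2D$: a short proof of global stability via conservation of momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ionescu and Pausader on the global stability of the constant equilibrium of the two-dimensional Euler--Poisson system for electrons, with the same norms and the same decay rate. The main observation is that conservation of momentum makes the Lorentz boosts commute with the nonlocal term, up to an operator of order zero. No analysis of cubic resonances is then needed.
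\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

We study small perturbations of the equilibrium $(n,v)=(1,0)$ of the \emph{Euler--Poisson} system
\begin{equation}\label{EP}
\begin{split}
\partial_tn+\dv(nv)&=0,\\
\partial_tv+v\cdot\nabla v+a\nabla n&=b\nabla\phi,\\
\Delta\phi&=n-1,
\end{split}
\end{equation}
on $[0,\infty)\times\R^2$. It describes a fluid of electrons, with density $n$, velocity $v$ and a quadratic pressure law, moving through a fixed uniform background of ions. The constants $a,b>0$ are the squares of the sound speed and of the plasma frequency.

Without the electric field, small smooth perturbations can develop singularities \cite{Sid}. With it, irrotational perturbations solve a Klein--Gordon equation to first order, and Guo \cite{Guo} used the resulting dispersion to prove global stability in $3D$. In $2D$ the linear decay rate $(1+t)^{-1}$ is not integrable. Radial data were treated by Jang \cite{Jang}, and wave operators were constructed by Jang--Li--Zhang \cite{JLZ}. The general case was settled independently by Ionescu--Pausader \cite{IP} and Li--Wu \cite{LW}. Later Zheng \cite{Zheng} obtained global regularity for less localized data, with a slower rate of decay, using paradifferential calculus and quartic energy estimates. See also Hou--Yin \cite{HY} for weakly decaying data.

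Our purpose is to give a simpler proof of the following result of \cite{IP}.

\begin{theorem}\label{Main1}
Let $Y$ be the norm defined in \eqref{Ynorm}. There is $\overline\eps>0$ such that, if
\begin{equation*}
\|(n(0)-1,v(0))\|_Y\le\overline\eps,\qquad\curl v(0)=0,
\end{equation*}
then \eqref{EP} has a global solution with these data, and
\begin{equation*}
\|n(t)-1\|_{L^\infty}+\|\nabla v(t)\|_{L^\infty}\lesssim(1+t)^{-1}.
\end{equation*}
\end{theorem}

\begin{remark}
The norm $Y$ is the one used in \cite{IP}. We also prove the more precise form of the theorem given there, in which the weighted norm of the profile stays bounded, with the same exponents. This is Theorem \ref{Main2} below.
\end{remark}

As in \cite{IP,LW}, a high-order energy is allowed to grow slowly, and decay is deduced from a weighted bound on the profile. The normal form of Shatah \cite{Sha} makes the nonlinearity cubic, after which the direct weighted estimate fails by a logarithm. In \cite{IP,LW} this loss is removed by a case analysis of the cubic phases, together with further normal forms and several localizations. That analysis takes up much of both papers.

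For local Klein--Gordon equations one can use instead the Lorentz boosts $\Gamma_j=x_j\partial_t+t\partial_j$ of Klainerman \cite{Kla}. They were combined with normal forms in $2D$ by Ozawa--Tsutaya--Tsutsumi \cite{OTT}. The system \eqref{EP}, however, contains the term $\Pi(\rho v)$, where $\rho=n-1$ and $\Pi=\nabla\Delta^{-1}\dv$. The commutator $[\Gamma_j,\Pi]$ behaves like $|\nabla|^{-1}\partial_t$, and its singularity at low frequencies is identified in \cite[Section 1]{LW} as the obstruction to this approach. Our proof rests on two points.
\begin{enumerate}
\item The operator $\Pi$ acts only on $\rho v$, and conservation of momentum gives $\partial_t(\rho v)=\dv S$ with $S$ at least quadratic. Therefore $[\Gamma_j,\Pi](\rho v)$ is an operator \emph{of order zero} applied to $S$, and one boost can be used just as in a local problem.
\item One boost is enough. On a time interval of length $2^m$, the cubic Duhamel term has size about $2^{-3m/4}$ in $H^{20}$. With one boost, its size is at most $2^{5m/8}$ in $L^2$ with the weight $\jx^2$. The weighted norm of \cite{IP} is bounded by the geometric mean of these two, which is summable in $m$. This interpolation also absorbs all losses of derivatives.
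\end{enumerate}
Thus the cubic phases never appear, and no multilinear term is decomposed in space or in frequency.

The norms and the bootstrap scheme are taken from \cite{IP}. The use of a single boost together with the operator $e^{-it\Lambda}xe^{it\Lambda}$ follows the work of Hayashi--Naumkin on semilinear Klein--Gordon equations \cite{HN1,HN2}. The conservation law in (1) is classical, but we have not seen it used for this purpose. No result of \cite{IP,LW} is used. Besides the Sobolev, Bernstein and Mikhlin theorems, we quote only Kato's local existence theorem and the three classical linear and product estimates \eqref{product}--\eqref{stein}.

In Section \ref{defs} we reduce the theorem to two propositions. The first, on the local theory, is proved in Section \ref{local}. The second is the bootstrap estimate, proved in Section \ref{boot}. Section \ref{tech} contains auxiliary estimates and does not depend on Sections \ref{local} and \ref{boot}.

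\section{Definitions and main propositions}\label{defs}

Let $\Lambda=\sqrt{b-a\Delta}$ and $R=\nabla/|\nabla|$. For irrotational $v$ set
\begin{equation*}
U:=\Lambda|\nabla|^{-1}\rho-iR\cdot v,\qquad\text{so that}\qquad\rho=|\nabla|\Lambda^{-1}\re U,\quad v=R\im U.
\end{equation*}
Then \eqref{EP} becomes
\begin{equation}\label{eqU}
(\partial_t+i\Lambda)U=-\Lambda R\cdot(\rho v)-\tfrac i2|\nabla|\,|v|^2.
\end{equation}

Let $\varphi:\R\to[0,1]$ be smooth and even, equal to $1$ on $[-5/4,5/4]$ and supported in $[-8/5,8/5]$. Put $\varphi_k(x)=\varphi(2^{-k}|x|)-\varphi(2^{1-k}|x|)$ and $P_k=\varphi_k(D)$, where $D=-i\nabla$. Writing $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, define
\begin{equation}\label{Ynorm}
\begin{split}
\|h\|_\B&:=\|h\|_2+\sum_{j\ge0}2^j\|\varphi_jh\|_2,\qquad
\|h\|_Z:=\sup_{k\in\Z}\,(2^{k/10}+2^{10k})\|P_kh\|_\B,\\
\|(\rho,v)\|_Y&:=\|U\|_{H^{30}}+\|U\|_Z.
\end{split}
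\end{equation}

\begin{theorem}\label{Main2}
Let $\delta=1/100$. There is $\overline\eps>0$ such that, if $\|U_0\|_{H^{30}}+\|U_0\|_Z\le\overline\eps$, then \eqref{eqU} has a unique solution $U\in C([0,\infty):H^{30})$ with $U(0)=U_0$. Moreover $e^{it\Lambda}U\in C([0,\infty):Z)$ and
\begin{equation*}
\sup_{t\ge0}\big[(1+t)^{-\delta}\|U(t)\|_{H^{30}}+\|U(t)\|_{H^{20}}+\|e^{it\Lambda}U(t)\|_Z\big]\lesssim\|U_0\|_{H^{30}}+\|U_0\|_Z.
\end{equation*}
\end{theorem}

The substitution $U\mapsto\sqrt a\,U(\sqrt b\,t,\sqrt{b/a}\,x)$ takes solutions with $a=b=1$ to solutions with general $a,b$. By Lemma \ref{Zlemma} it changes the norms only by constants, so we assume $a=b=1$ from now on. With $E=\nabla\phi$, the system reads
\begin{equation}\label{EP2}
\partial_t\rho+\dv(nv)=0,\qquad\partial_tv+v\cdot\nabla v+\nabla\rho=E,\qquad\partial_tE+\Pi(nv)=0,
\end{equation}
with the constraints $\dv E=\rho$ and $\curl E=\curl v=0$.

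It is better to work with the complex gradient field $u:=-RU=\Lambda E-iv$. Since $U=R\cdot u$, the $H^s$ and $Z$ norms of $u$ and $U$ are comparable (Lemma \ref{Zlemma}). The advantage is that
\begin{equation}\label{recover}
\rho=\Lambda^{-1}\dv\re u,\qquad v=-\im u,\qquad E=\Lambda^{-1}\re u
\end{equation}
are given by smooth multipliers. Using $\nabla\rho=\Delta E$ and $v\cdot\nabla v=\nabla|v|^2/2$, we see that \eqref{eqU} and \eqref{EP2} are equivalent to
\begin{equation}\label{equ}
(\partial_t+i\Lambda)u=G,\qquad G:=\Pi\N,\qquad\N:=-\Lambda(\rho v)+\tfrac i2\nabla|v|^2.
\end{equation}
By a \emph{solution on $[0,T]$} we mean a solution $u=\Pi u\in C([0,T]:H^{30})$ of \eqref{equ}. We write $u_0=u(0)$, $f(t)=e^{it\Lambda}u(t)$, and
\begin{equation*}
\|u\|_{X_T}:=\sup_{0\le t\le T}\big[(1+t)^{-\delta}\|u(t)\|_{H^{30}}+\|u(t)\|_{H^{20}}+\|f(t)\|_Z\big].
\end{equation*}

We need some more notation. Sobolev indices are nonnegative integers. A \emph{multiplier of order $d\in\Z$} is an operator $m(D)$ with $|\partial^\alpha m(\xi)|\lesssim_\alpha\langle\xi\rangle^{d-|\alpha|}$ for all $\alpha$. In particular, $\N$ is a multiplier of order $1$ applied to
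\begin{equation*}
Q:=(\rho v,|v|^2).
\end{equation*}
We set
\begin{equation*}
\tau:=1+t,\qquad\sigma:=t+\jx,\qquad\Gamma:=(\partial_t,\Gamma_1,\Gamma_2),\qquad J_j:=e^{-it\Lambda}x_je^{it\Lambda}=x_j+it\Lambda^{-1}\partial_j.
\end{equation*}
Note that $\Gamma$ includes $\partial_t$. The last formula gives the operator identities
\begin{equation}\label{GammaJ}
\Gamma_j=x_j(\partial_t+i\Lambda)-iJ_j\Lambda=(\partial_t+i\Lambda)x_j-i\Lambda J_j.
\end{equation}

\begin{proposition}\label{Local}
(i) If $u_0=\Pi u_0$, $\|u_0\|_{H^{30}}\le M$ and $\|\rho(0)\|_\infty\le1/2$, then there is a unique solution on $[0,T]$ with data $u_0$, where $T>0$ depends only on $M$.

(ii) If $u$ is a solution on $[0,T]$ and $|\rho|\le1/2$, then for $t\in[0,T]$
\begin{equation*}
\|u(t)\|_{H^{30}}\lesssim\|u_0\|_{H^{30}}\exp\Big(C\int_0^t\|\nabla(\rho,v)(s)\|_\infty\,ds\Big).
\end{equation*}

(iii) If $u$ is a solution on $[0,T]$ and $u_0\in Z$, then $f\in C([0,T]:Z)$.
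\end{proposition}

\begin{proposition}\label{Boot}
If $u$ is a solution on $[0,T]$ and $\|u\|_{X_T}\le\eps\le1$, then
\begin{equation*}
\sup_{0\le t\le T}\big[\|f(t)-u_0\|_{H^{20}}+\|f(t)-u_0\|_Z\big]\lesssim\eps^2,
\end{equation*}
with a constant independent of $T$.
\end{proposition}

\subsection{Proof of Theorems \ref{Main1} and \ref{Main2}}
Let $\eps_0=\|u_0\|_{H^{30}}+\|u_0\|_Z$, and suppose that $\|u\|_{X_T}\le\eps$ with $\eps$ small. By \eqref{recover} and \eqref{lin1},
\begin{equation}\label{decay}
\|\rho(t)\|_\infty+\|\nabla(\rho,v)(t)\|_\infty\lesssim\eps\tau^{-1},\qquad0\le t\le T.
\end{equation}
Hence $|\rho|\le1/2$, and Proposition \ref{Local} (ii) gives $\|u(t)\|_{H^{30}}\lesssim\eps_0\tau^{C\eps}\le\eps_0\tau^\delta$. Together with Proposition \ref{Boot}, this shows that $\|u\|_{X_T}\le C_1(\eps_0+\eps^2)$ for an absolute constant $C_1\ge1$.

Choose $\eps=4C_1\eps_0$. If $\eps_0$ is small, then $\|u\|_{X_T}\le\eps$ implies $\|u\|_{X_T}\le\eps/2$. The function $T\mapsto\|u\|_{X_T}$ is continuous by Proposition \ref{Local} (iii), and it is at most $\eps/2$ at $T=0$. So it is at most $\eps/2$ as long as the solution exists. By Proposition \ref{Local} (i) the solution is global and unique. This proves Theorem \ref{Main2}, and \eqref{decay} gives Theorem \ref{Main1}.\qed

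\section{Proof of Proposition \ref{Local}}\label{local}

For a vector field $X$ let $\mathcal M(X):=X\otimes X-\frac12|X|^2I$. We will use, here and in Section \ref{boot}, the identity
\begin{equation}\label{maxwell}
X\dv X=\dv\mathcal M(X)\qquad\text{if }\curl X=0.
\end{equation}

\begin{proof}[Proof of (i)]
We use the following case of Kato's theorem \cite[Theorem II]{Kato}. Consider on $\R^2$ a system
\begin{equation*}
A_0(W)\partial_tW+A_1(W)\partial_1W+A_2(W)\partial_2W=\mathcal F[W],
\end{equation*}
where the $A_j$ are smooth symmetric matrices. Let $s\ge3$. Assume that on bounded subsets of $H^s$ the map $\mathcal F$, which may be nonlocal, is bounded and Lipschitz in each of the norms $H^0,\dots,H^s$. Then $H^s$ data with values in a compact subset of $\{A_0>0\}$ have a unique solution in $C([0,T]:H^s)$, where $T$ depends only on this set and on the norm of the data.

After its second equation is multiplied by $n$, the system \eqref{EP2} has this form, with $W=(\rho,v,E)$ and $\mathcal F[W]=(0,nE,-\Pi(nv))$. The constraints propagate, since $\partial_t\curl E=0$, $\partial_t(\dv E-\rho)=0$, and $\omega=\curl v$ solves $\partial_t\omega+\dv(\omega v)=0$. Under the constraints, $\|\Lambda E\|_{H^s}^2=\|E\|_{H^s}^2+\|\rho\|_{H^s}^2$. Thus $\|u\|_{H^{30}}\approx\|W\|_{H^{30}}$, and (i) follows.
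\end{proof}

\begin{proof}[Proof of (ii)]
Let $A=\|\nabla(\rho,v)\|_\infty$. For $|\alpha|\le30$ write $\rho_\alpha=\partial^\alpha\rho$, and similarly for $v$ and $E$. Differentiating \eqref{EP2} gives
\begin{equation*}
\begin{split}
(\partial_t+v\cdot\nabla)\rho_\alpha+n\dv v_\alpha&=r_1,\\
(\partial_t+v\cdot\nabla)v_\alpha+\nabla\rho_\alpha-E_\alpha&=r_2,\\
\partial_tE_\alpha+\Pi(nv_\alpha+c_\alpha\rho_\alpha v)&=\Pi r_3,
\end{split}
\end{equation*}
where $c_0=0$ and $c_\alpha=1$ for $\alpha\ne0$. Each $r_i$ is a linear combination of products $\partial^\beta g\,\partial^\gamma h$, with $g,h$ components of $\nabla(\rho,v)$ and $|\beta|+|\gamma|\le29$. So $\|r_i\|_2\lesssim A\|u\|_{H^{30}}$ by \eqref{product}.

Pair the three equations with $\rho_\alpha$, $nv_\alpha$ and $E_\alpha$. Using the continuity equation, $\Pi E_\alpha=E_\alpha$ and $\rho_\alpha=\dv E_\alpha$, we obtain
\begin{equation*}
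\begin{split}
\frac12\frac d{dt}\int\big(\rho_\alpha^2+n|v_\alpha|^2+|E_\alpha|^2\big)
&=\int\big(\tfrac12\rho_\alpha^2\dv v+\rho_\alpha v_\alpha\cdot\nabla\rho-c_\alpha(v\cdot E_\alpha)\dv E_\alpha\big)\\
&\quad+\int\big(\rho_\alpha r_1+nv_\alpha\cdot r_2+E_\alpha\cdot r_3\big).
\end{split}
\end{equation*}
(For $|\alpha|=30$ this is justified by the usual Friedrichs mollification.) By \eqref{maxwell}, the third term on the right integrates to $c_\alpha\int\nabla v:\mathcal M(E_\alpha)$. Hence the right-hand side is $O(A\|u\|_{H^{30}}^2)$. The sum over $\alpha$ of the integrals on the left is comparable to $\|u\|_{H^{30}}^2$, and Gronwall's inequality gives (ii).
\end{proof}

\begin{proof}[Proof of (iii)]
In this proof constants may depend on $T$ and $u$. Let $w=\min(\jx,L)$ with $L\ge1$. Suppose that a linear operator is bounded from $L^p$ to $L^q$, both without a weight and with the weight $\jx$ on the two sides. Then it is bounded with the weight $w$, uniformly in $L$: split its argument into the parts supported in $\{\jx\le L\}$ and $\{\jx>L\}$. By Lemma \ref{weights} and $H^1\subset L^4$, this applies to
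\begin{itemize}
\item multipliers of order $0$, from $L^4$ to $L^4$;
\item $\Pi e^{-it\Lambda}m(D)$ with $m$ of order $-1$ and $0\le t\le T$, from $L^2$ to $L^4$.
\end{itemize}

Let $y(t)=\sum_{|\alpha|\le1}\|w\,\partial^\alpha u(t)\|_4$, which is finite and continuous. For $|\alpha|\le1$, the function $\partial^\alpha\N$ is a finite sum of terms $m(D)\partial^\beta Q$ with $m$ of order $-1$ and $|\beta|\le3$. In each term of the Leibniz expansion of $\partial^\beta Q$, one factor carries at most one derivative. Putting the weight on that factor gives $\|w\,\partial^\beta Q\|_2\lesssim y\|u\|_{W^{3,4}}\lesssim y$. Also $\jx e^{-it\Lambda}u_0$ is bounded in $W^{1,4}$ by \eqref{lin3}. Duhamel's formula therefore gives $y(t)\le C+C\int_0^ty(s)\,ds$, with $C$ independent of $L$.

By Gronwall's inequality and the limit $L\to\infty$, the function $\jx u$ is bounded in $W^{1,4}$ on $[0,T]$. Hence $\|\sigma^2\N\|_2\lesssim\|\sigma^2Q\|_{H^1}\lesssim1$, and clearly $\|\N\|_{H^{20}}\lesssim1$. Since $f(t)-f(t')=\Pi\int_{t'}^te^{is\Lambda}\N(s)\,ds$, Lemma \ref{Zlemma} and \eqref{w3} give $\|f(t)-f(t')\|_Z\lesssim|t-t'|$.
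\end{proof}

\section{Proof of Proposition \ref{Boot}}\label{boot}

Throughout this section $\|u\|_{X_T}\le\eps\le1$ and $t\in[0,T]$. By Lemma \ref{linear},
\begin{equation}\label{ubounds}
\begin{aligned}
\|u\|_{W^{9,16}}&\lesssim\eps\tau^{-7/8},&\qquad\|u\|_{W^{17,16/7}}&\lesssim\eps\tau^{-1/8},\\
\|\sigma u\|_{W^{9,4}}&\lesssim\eps\tau^{1/2},&\qquad\|Ju\|_{W^{9,4}}&\lesssim\eps.
\end{aligned}
\end{equation}
By \eqref{recover} and \eqref{w1}, bounds on $u$, $\sigma u$ and $\Gamma u$ in $W^{s,p}$, $1<p<\infty$, pass to $\rho$, $v$ and $E$. In particular, by Sobolev's embedding,
\begin{equation}\label{sup}
\|(\rho,v,E)\|_{W^{8,\infty}}\lesssim\eps\tau^{-7/8}.
\end{equation}

\subsection{The boosts and the nonlocal term}
The following lemma is the key step.

\begin{lemma}\label{key}
Let $S:=\mathcal M(E)-\mathcal M(v)-\rho\,v\otimes v-\frac12\rho^2I$. Then $\partial_t(\rho v)=\dv S$, and
\begin{equation}\label{commute}
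\Gamma_j\Pi(\rho v)=\Pi\Gamma_j(\rho v)+\mathcal K_jS,
\end{equation}
where the symbol of $\mathcal K_j$ is homogeneous of degree $0$ and smooth away from the origin.
\end{lemma}

\begin{proof}
By \eqref{EP2},
\begin{equation*}
\partial_t(\rho v)=-v\dv v-\dv(\rho\,v\otimes v)-\rho\nabla\rho+E\dv E.
\end{equation*}
This equals $\dv S$ by \eqref{maxwell}, because $v$ and $E$ are both irrotational. Consequently
\begin{equation*}
[\Gamma_j,\Pi](\rho v)=[x_j,\Pi]\,\partial_t(\rho v)=[x_j,\Pi]\dv S.
\end{equation*}
Let $S_1,S_2$ be the columns of $S$ and let $\Pi(\xi)=\xi\otimes\xi/|\xi|^2$. The Fourier transform of the last expression is $-\sum_l\xi_l\,\partial_{\xi_j}\Pi(\xi)\,\widehat{S_l}(\xi)$, which has the stated form. No term supported at $\xi=0$ arises, since $\xi_l\Pi(\xi)$ is Lipschitz and $\jx S\in H^1$ by \eqref{ubounds}.
\end{proof}

\begin{lemma}\label{Gbounds}
We have $\|\Gamma u\|_{W^{4,4}}\lesssim\eps$ and
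\begin{equation*}
\begin{aligned}
\|G\|_{H^{24}}&\lesssim\eps^2\tau^{\delta-7/8},&\qquad\|G\|_{W^{3,16}}&\lesssim\eps^2\tau^{-7/4},\\
\|\sigma G\|_{W^{4,4}}&\lesssim\eps^2\tau^{-3/8},&\qquad\|\Gamma G\|_{W^{3,4}}&\lesssim\eps^2\tau^{-7/8}.
\end{aligned}
\end{equation*}
\end{lemma}

\begin{proof}
By Lemma \ref{weights}, the first three norms of $G$ are controlled by $\|Q\|_{H^{25}}$, $\|Q\|_{W^{4,16}}$ and $\|\sigma Q\|_{W^{5,4}}$. Estimate one factor of $Q$ by \eqref{sup}, using \eqref{product} in the first case. These norms are then bounded by $C\eps\tau^{-7/8}$ times $\|u\|_{H^{25}}$, $\|u\|_{W^{4,16}}$ and $\|\sigma u\|_{W^{5,4}}$ respectively, which gives the three claims.

Next, $\partial_tu=-i\Lambda u+G$, and \eqref{GammaJ} gives
\begin{equation*}
\Gamma_ju=x_jG-i\Lambda J_ju-i[x_j,\Lambda]u.
\end{equation*}
The commutator has order $0$. So $\|\Gamma u\|_{W^{4,4}}\lesssim\eps$, by \eqref{ubounds} and the bound on $\sigma G$.

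By the Leibniz rule and \eqref{sup}, it follows that $\|\Gamma Q\|_{W^{4,4}}+\|S\|_{W^{4,4}}\lesssim\eps^2\tau^{-7/8}$. Finally $G=-\Lambda\Pi(\rho v)+\frac i2\nabla|v|^2$, so \eqref{w1}, \eqref{commute} and Mikhlin's theorem give
\begin{equation*}
\|\Gamma G\|_{W^{3,4}}\lesssim\|\Gamma\Pi(\rho v)\|_{W^{4,4}}+\|\Gamma|v|^2\|_{W^{4,4}}\lesssim\|\Gamma Q\|_{W^{4,4}}+\|S\|_{W^{4,4}}.\qedhere
\end{equation*}
\end{proof}

\subsection{The normal form}\label{nf}
Write $g_+=g$ and $g_-=\overline g$. For a tensor-valued symbol $m$ let
\begin{equation*}
T_m(g,h)(x):=(2\pi)^{-4}\iint e^{ix\cdot(\xi+\eta)}m(\xi,\eta)\big[\widehat g(\xi),\widehat h(\eta)\big]\,d\xi\,d\eta.
\end{equation*}
By \eqref{recover}, $\N=\sum_{\mu,\nu=\pm}T_{m_{\mu\nu}}(u_\mu,u_\nu)$, where the entries of $m_{\mu\nu}$ are linear combinations of $\Lambda(\xi+\eta)\xi_l/\Lambda(\xi)$ and $\xi_l+\eta_l$. Thus
\begin{equation}\label{symbol}
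|\partial^\alpha m_{\mu\nu}(\xi,\eta)|\lesssim_\alpha\Lambda(\xi)+\Lambda(\eta)\qquad\text{for all }\alpha.
\end{equation}
Define
\begin{equation}\label{defB}
\Phi_{\mu\nu}:=\Lambda(\xi+\eta)-\mu\Lambda(\xi)-\nu\Lambda(\eta),\qquad B(g,h):=\sum_{\mu,\nu}T_{m_{\mu\nu}/(i\Phi_{\mu\nu})}(g_\mu,h_\nu).
\end{equation}
Lemma \ref{bilinear} shows that $\Phi_{\mu\nu}$ does not vanish, and that $B$ can be estimated like a product. Since $(\partial_t+i\mu\Lambda)u_\mu=G_\mu$, we have
\begin{equation*}
(\partial_t+i\Lambda)B(u,u)=\N+F,\qquad F:=B(G,u)+B(u,G).
\end{equation*}
Therefore
\begin{equation}\label{duhamel}
f(t)-u_0=\Pi\Big[e^{is\Lambda}B(u,u)(s)\Big]_{s=0}^{s=t}-\Pi\int_0^te^{is\Lambda}F(s)\,ds.
\end{equation}

\subsection{The quadratic and cubic terms}
As $\Pi$ is bounded on $H^{20}$ and on $Z$, Proposition \ref{Boot} follows from \eqref{duhamel} and the next two lemmas.

\begin{lemma}\label{quadratic}
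We have $\|B(u,u)\|_{H^{20}}+\|e^{it\Lambda}B(u,u)\|_Z\lesssim\eps^2$.
\end{lemma}

\begin{proof}
By \eqref{B1}, \eqref{B2}, \eqref{ubounds} and the embedding $H^{24}\subset W^{23,16/7}$,
\begin{equation*}
\begin{split}
\|B(u,u)\|_{H^{20}}&\lesssim\|u\|_{H^{24}}\|u\|_{W^{3,16}}\lesssim\eps^2\tau^{\delta-7/8},\\
\|B(u,u)\|_{H^{14}}&\lesssim\|u\|_{W^{17,16/7}}\|u\|_{W^{3,16}}\lesssim\eps^2\tau^{-1},\\
\|\sigma^2B(u,u)\|_{H^6}&\lesssim\|\sigma u\|_{W^{9,4}}^2\lesssim\eps^2\tau.
\end{split}
\end{equation*}
By \eqref{w3} and \eqref{interp} with $s=6$, the $Z$ norm is controlled by the geometric mean of the last two lines.
\end{proof}

\begin{lemma}\label{cubic}
The integral $\int_0^te^{is\Lambda}F(s)\,ds$ is $O(\eps^3)$ in $H^{20}$ and in $Z$.
\end{lemma}

\begin{proof}
Lemma \ref{bilinear}, Lemma \ref{Gbounds} and \eqref{ubounds} give
\begin{equation*}
\begin{split}
\|F\|_{H^{20}}&\lesssim\|u\|_{H^{24}}\|G\|_{W^{3,16}}+\|u\|_{W^{3,16}}\|G\|_{H^{24}}\lesssim\eps^3\tau^{\delta-7/4},\\
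\|\sigma^2F\|_2&\lesssim\|\sigma u\|_{W^{3,4}}\|\sigma G\|_{W^{3,4}}\lesssim\eps^3\tau^{1/8},\\
\|\sigma\Gamma F\|_2&\lesssim\|\Gamma u\|_{W^{3,4}}\|\sigma G\|_{W^{3,4}}+\|\sigma u\|_{W^{3,4}}\|\Gamma G\|_{W^{3,4}}\lesssim\eps^3\tau^{-3/8}.
\end{split}
\end{equation*}
For integers $m\ge0$ let $[t_1,t_2]=[0,t]\cap[2^m-1,2^{m+1}-1]$, when this set is not empty, and let $g_m=\int_{t_1}^{t_2}e^{is\Lambda}F(s)\,ds$. The first bound gives
\begin{equation}\label{gm1}
\|g_m\|_{H^{20}}\lesssim\eps^32^{(\delta-3/4)m}.
\end{equation}
The second identity in \eqref{GammaJ} can be written as
\begin{equation*}
e^{is\Lambda}\Gamma_jF=\partial_s(e^{is\Lambda}x_jF)-i\Lambda(x_je^{is\Lambda}F).
\end{equation*}
Integrating in $s$, we obtain
\begin{equation*}
i\Lambda(x_jg_m)=\Big[e^{is\Lambda}x_jF(s)\Big]_{s=t_1}^{s=t_2}-\int_{t_1}^{t_2}e^{is\Lambda}\Gamma_jF(s)\,ds.
\end{equation*}
Apply $\Lambda^{-1}$ and take the $L^2$ norm with the weight $\jx$. By Lemma \ref{weights},
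\begin{equation}\label{gm2}
\|\jx^2g_m\|_2\lesssim\|g_m\|_2+\sup_{[t_1,t_2]}\|\sigma^2F\|_2+\int_{t_1}^{t_2}\|\sigma\Gamma F\|_2\,ds\lesssim\eps^32^{5m/8}.
\end{equation}
Now \eqref{interp} with $s=0$ gives $\|g_m\|_Z\lesssim\eps^32^{-(1/8-\delta)m/2}$. This bound and \eqref{gm1} are summable in $m$.
\end{proof}

\section{Auxiliary estimates}\label{tech}

We first state the three classical inequalities that we use. The Gagliardo--Nirenberg inequalities \cite{Nir} give
\begin{equation}\label{product}
\|\partial^\beta g\,\partial^\gamma h\|_2\lesssim\|g\|_{W^{s,p}}\|h\|_q+\|g\|_q\|h\|_{W^{s,p}}
\end{equation}
for $|\beta|+|\gamma|\le s$, $2\le p<\infty$ and $1/p+1/q=1/2$. The dispersive estimate for the Klein--Gordon equation (see \cite{GV}) is
\begin{equation}\label{disp}
\|e^{-it\Lambda}P_kh\|_\infty\lesssim\tau^{-1}(1+2^{2k})\|h\|_1,\qquad k\in\Z,\ t\ge0.
\end{equation}
By a theorem of Stein \cite{Stein}, the Riesz transforms on $\R^2$ are bounded for the norm $\||x|^\beta h\|_p$ if $1<p<\infty$ and $-2/p<\beta<2-2/p$. In particular,
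\begin{equation}\label{stein}
\||x|\,\Pi h\|_4\lesssim\||x|\,h\|_4.
\end{equation}

\begin{lemma}\label{weights}
Let $l\in\{0,1,2\}$ and $1<p<\infty$, and let $m(D)$ have order $d$, with $s+d\ge0$. Then, uniformly in $t\ge0$,
\begin{gather}
\|\sigma^lm(D)h\|_{W^{s,p}}\lesssim\|\sigma^lh\|_{W^{s+d,p}},\qquad\|\Gamma m(D)h\|_{W^{s,p}}\lesssim\|\Gamma h\|_{W^{s+d,p}},\label{w1}\\
\|\sigma\Pi h\|_{W^{s,4}}\lesssim\|\sigma h\|_{W^{s,4}},\label{w2}\\
\|\jx^le^{\pm it\Lambda}h\|_{H^s}\lesssim\|\sigma^lh\|_{H^s}.\label{w3}
\end{gather}
\end{lemma}

\begin{proof}
We have $\sigma\ge1$, and the derivatives of $\sigma$ are bounded. Hence
\begin{equation*}
\|\sigma^lh\|_{W^{s,p}}\approx\sum_{|\alpha|\le s}\|\sigma^l\partial^\alpha h\|_p\approx\sum_{|\beta|\le l}\tau^{l-|\beta|}\|x^\beta h\|_{W^{s,p}}.
\end{equation*}
Now \eqref{w1} follows from Mikhlin's theorem and the formulas
\begin{equation*}
[x_j,m(D)]=i(\partial_jm)(D),\qquad[\Gamma_j,m(D)]=i(\partial_jm)(D)\partial_t.
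\end{equation*}
The bound \eqref{w2} follows from \eqref{stein}, and \eqref{w3} from $x_je^{\pm it\Lambda}=e^{\pm it\Lambda}(x_j\pm it\Lambda^{-1}\partial_j)$.
\end{proof}

\begin{lemma}\label{Zlemma}
The operators $R$ and $\Pi$, and every fixed dilation, are bounded on $Z$. Moreover, for $0\le s\le10$,
\begin{equation}\label{interp}
\|g\|_Z\lesssim\|g\|_{H^{20-s}}^{1/2}\|\jx^2g\|_{H^s}^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega_0=\{|x|\le1\}$ and $\Omega_j=\{2^{j-1}<|x|\le2^j\}$ for $j\ge1$. Then $\|h\|_\B\approx\sum_j2^j\|h\|_{L^2(\Omega_j)}$. It follows that dilations are bounded on $\B$ and that
\begin{equation}\label{Bbasic}
\|h\|_1+\|\jx h\|_2\lesssim\|h\|_\B\lesssim\sum_{j\ge0}\min\big(2^j\|h\|_2,\,2^{-j}\|\jx^2h\|_2\big)\lesssim\|h\|_2^{1/2}\|\jx^2h\|_2^{1/2}.
\end{equation}

Suppose that $m_k$ is supported in $\{|\xi|\lesssim2^k\}$ and that $|\partial^\alpha m_k|\lesssim2^{-k|\alpha|}$ for $|\alpha|\le2$. We claim that $m_k(D)$ is bounded on $\B$, uniformly in $k\in\Z$. It is enough to consider $h$ supported in one $\Omega_j$. Let $\kappa=\min(1,2^{j+k})$. By Plancherel's theorem and $\|\widehat h\|_\infty\lesssim2^j\|h\|_2$, we have $\|m_k(D)h\|_2\lesssim\kappa\|h\|_2$. In the same way,
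\begin{equation*}
\|\jx^2m_k(D)h\|_2\lesssim\sum_{|\alpha|+|\beta|\le2}\|(\partial^\alpha m_k)(D)(x^\beta h)\|_2\lesssim(2^j+2^{-k})^2\kappa\|h\|_2.
\end{equation*}
So \eqref{Bbasic} gives $\|m_k(D)h\|_\B\lesssim(2^j+2^{-k})\kappa\|h\|_2\lesssim2^j\|h\|_2$, which proves the claim.

Each of $RP_k$, $\Pi P_k$ and $\varphi_k(\lambda D)$, with $\lambda>0$ fixed, is a sum of $O(1)$ operators $m_k(D)P_l$ with $|l-k|\lesssim1$. This proves the first assertion.

For \eqref{interp}, if $k\le0$ we use $\|P_kg\|_\B\lesssim\|g\|_\B$ and \eqref{Bbasic}. If $k>0$, Plancherel's theorem gives
\begin{equation*}
\|P_kg\|_2\lesssim2^{-(20-s)k}\|g\|_{H^{20-s}},\qquad\|\jx^2P_kg\|_2\lesssim2^{-sk}\|\jx^2g\|_{H^s},
\end{equation*}
and we apply \eqref{Bbasic} to $P_kg$.
\end{proof}

\begin{lemma}\label{linear}
Let $\|f\|_{H^{20}}+\|f\|_Z\le\eps$, $t\ge0$ and $u=e^{-it\Lambda}f$. Then
\begin{gather}
\sum_{k\in\Z}(2^k+2^{2k})\|P_ku\|_\infty\lesssim\eps\tau^{-1},\label{lin1}\\
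\|u\|_{W^{s,p}}\lesssim\eps\tau^{2/p-1}\qquad\text{if }2\le p<20\text{ and }s<8+24/p,\label{lin2}\\
\|Ju\|_{W^{9,4}}\lesssim\eps,\qquad\|\sigma u\|_{W^{9,4}}\lesssim\eps\tau^{1/2}.\label{lin3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{Bbasic}, $\|P_kf\|_1+\|xP_kf\|_2\lesssim\eps\min(2^{-k/10},2^{-10k})$. Bernstein's inequality, the $H^{20}$ bound and \eqref{disp} then give
\begin{equation*}
\|P_ku\|_2\lesssim\eps\min(2^{9k/10},2^{-20k}),\qquad\|P_ku\|_\infty\lesssim\eps\tau^{-1}\min(2^{-k/10},2^{-8k}).
\end{equation*}
The second bound implies \eqref{lin1}. Interpolating between the two, we get
\begin{equation*}
\|P_ku\|_p\lesssim\eps\tau^{2/p-1}\min\big(2^{(2/p-1/10)k},2^{-(8+24/p)k}\big),
\end{equation*}
which implies \eqref{lin2}.

Next, $Ju=\sum_ke^{-it\Lambda}(xP_kf)$, and the $k$-th term has frequencies of size $2^k$. By Bernstein's inequality,
\begin{equation*}
\|Ju\|_{W^{9,4}}\lesssim\sum_k2^{k/2}(1+2^{9k})\|xP_kf\|_2\lesssim\eps\sum_k\min(2^{2k/5},2^{-k/2})\lesssim\eps.
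\end{equation*}
Since $xu=Ju-it\Lambda^{-1}\nabla u$, the bound on $\sigma u$ follows from this and \eqref{lin2}.
\end{proof}

\begin{lemma}\label{bilinear}
Assume \eqref{symbol}. The phases in \eqref{defB} do not vanish, and the operator $B$ satisfies
\begin{align}
\|B(g,h)\|_{H^s}&\lesssim\|g\|_{W^{s+3,16/7}}\|h\|_{W^{3,16}}+\|g\|_{W^{3,16}}\|h\|_{W^{s+3,16/7}},\label{B1}\\
\|\sigma^2B(g,h)\|_{H^s}&\lesssim\|\sigma g\|_{W^{s+3,4}}\|\sigma h\|_{W^{s+3,4}},\label{B2}\\
\|\sigma\Gamma B(g,h)\|_2&\lesssim\|\Gamma g\|_{W^{3,4}}\|\sigma h\|_{W^{3,4}}+\|\sigma g\|_{W^{3,4}}\|\Gamma h\|_{W^{3,4}}.\label{B3}
\end{align}
\end{lemma}

\begin{proof}
{\bf Step 1.} We bound the symbol. Fix $\mu,\nu$, and write $\Lambda_1=\Lambda(\xi)$, $\Lambda_2=\Lambda(\eta)$ and $\theta=\xi/\Lambda_1-\mu\nu\,\eta/\Lambda_2$. Let
\begin{equation*}
H:=\Lambda_1\Lambda_2-\mu\nu\,\xi\cdot\eta=\tfrac12\Lambda_1\Lambda_2\big(|\theta|^2+\Lambda_1^{-2}+\Lambda_2^{-2}\big).
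\end{equation*}
The second expression shows that
\begin{equation*}
H\ge\frac{\Lambda_1^2+\Lambda_2^2}{2\Lambda_1\Lambda_2}\ge1,\qquad|\nabla_\xi H|=\Lambda_2|\theta|\le H.
\end{equation*}
The derivatives of $H$ of order at least two in $\xi$ alone are $O(\Lambda_2/\Lambda_1)$, and the mixed derivatives are $O(1)$. By symmetry, $|\partial^\alpha H|\lesssim_\alpha H$ for all $\alpha$. Now
\begin{equation*}
\Phi_{\mu\nu}\cdot\big(\Lambda(\xi+\eta)+\mu\Lambda_1+\nu\Lambda_2\big)=\Lambda(\xi+\eta)^2-(\mu\Lambda_1+\nu\Lambda_2)^2=-\mu\nu(2H+\mu\nu),
\end{equation*}
and $2H+\mu\nu\ge H$. So $\Phi_{\mu\nu}\ne0$, and by \eqref{symbol}
\begin{equation*}
\Big|\partial^\alpha\frac{m_{\mu\nu}}{\Phi_{\mu\nu}}\Big|\lesssim_\alpha\frac{(\Lambda_1+\Lambda_2)^2}H\lesssim\Lambda_1\Lambda_2\qquad\text{for all }\alpha.
\end{equation*}

{\bf Step 2.} By Step 1, the function $m_{\mu\nu}/(i\Phi_{\mu\nu}\Lambda_1^3\Lambda_2^3)$ and all its derivatives are $O(\Lambda_1^{-2}\Lambda_2^{-2})$, so they belong to $L^2(\R^4)$. By Plancherel's theorem and the Cauchy--Schwarz inequality, its inverse Fourier transform $K_{\mu\nu}$ satisfies $(1+|y|+|z|)^2K_{\mu\nu}\in L^1(\R^4)$. Moreover
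\begin{equation*}
B(g,h)(x)=\sum_{\mu,\nu}\iint K_{\mu\nu}(y,z)\big[(\Lambda^3g_\mu)(x-y),(\Lambda^3h_\nu)(x-z)\big]\,dy\,dz.
\end{equation*}
We estimate this by Minkowski's inequality, and remove $\Lambda^3$ with \eqref{w1}. Then \eqref{B1} follows from \eqref{product}. The bound \eqref{B2} follows from H\"older's inequality and $\sigma(t,x)\le(1+|y|)\sigma(t,x-y)$. For \eqref{B3} we use in addition the Leibniz rule for $\Gamma$ and the identity
\begin{equation*}
\Gamma_j\big[g(t,x-y)\big]=(\Gamma_jg+y_j\partial_tg)(t,x-y),
\end{equation*}
and we place the weight on the factor to which $\Gamma$ is not applied.
\end{proof}

\end{document}
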